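\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\renewenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf The combinatorial Yamabe problem and its smooth limit in all dimensions $n\ge 3$}
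\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the combinatorial Yamabe problem on fine, uniformly nondegenerate Delaunay triangulations of a closed Riemannian manifold of any dimension $n\ge3$, for inversive distance sphere packings and for vertex scaling. If the manifold is not conformal to the round sphere, the discrete conformal class contains a metric of constant combinatorial scalar curvature, and these metrics approach the smooth Yamabe minimizers as the mesh size $h$ tends to zero. The round sphere is a true exception. The combinatorial Yamabe flow follows the smooth flow with error $O(h)$ on bounded time intervals. It is nonsingular and convergent whenever the smooth convergence and compactness theorems hold, in particular in dimensions $3$, $4$ and $5$ outside the round conformal class. The proofs rest on a variation formula for the Regge action in arbitrary dimension and on a substitute for the maximum principle.
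\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Preliminaries}

Every closed Riemannian manifold of dimension $n\ge 3$ is conformal to one of constant scalar curvature. This is the solution of the Yamabe problem, completed by Aubin \cite{Au} and Schoen \cite{Sc}; see \cite{LP}. The problem has a counterpart on Regge's piecewise flat manifolds \cite{Re}. Cooper and Rivin \cite{CR} took the sphere packings of a triangulated 3-manifold as a conformal class, and Glickenstein \cite{G1,G2} introduced a Yamabe flow and general discrete conformal structures. Ge and Xu \cite{GX} divided the curvature by a volume element, so that it scales like the smooth one and may approximate it. They asked for a solution of the resulting Yamabe problem, for an analysis of the singularities of its flow, and for a theory in higher dimensions.

We first set up the problem in any dimension. Let $\cT$ be a triangulation of a closed connected $n$-manifold $M$, $n\geq 3$, with vertex set $V$. The letters $\sigma$, $F$, $H$ denote simplices of dimension $n$, $n-1$, $n-2$, and the last are called hinges. Let $\ell_{ij}$ be the edge lengths of a piecewise flat metric, and attach a radius $r_i\ge0$ and a mass $m_i>0$ to each vertex. For $f\in\R^V$ put
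\begin{equation}\label{length}
l_{ij}(f)^2=e^{2f_i}r_i^2+e^{2f_j}r_j^2+e^{f_i+f_j}(\ell_{ij}^2-r_i^2-r_j^2),\qquad \mu_i=m_ie^{nf_i}.
\end{equation}
For $r>0$ this changes the radii to $e^{f_i}r_i$ and fixes the inversive distances. For $r=0$ it is Luo's vertex scaling \cite{L}. We call $f$ \emph{admissible} if $l(f)$ makes every $\sigma$ a nondegenerate Euclidean simplex. The admissible $f$ form the discrete conformal class.

Let $\beta_{H\sigma}$ be the dihedral angles and $|\tau|$ the volume of a simplex $\tau$. The angle defect, the Regge action and the combinatorial scalar curvature are
\[
\kappa_H=2\pi-\sum_{\sigma\supset H}\beta_{H\sigma},\qquad \cS=2\sum_H\kappa_H|H|,\qquad R_i=\frac{1}{(n-2)\mu_i}\frac{\partial \cS}{\partial f_i}.
\]
Two volumes are in use: $\cV=\sum_i\mu_i$ as in \cite{GX}, and $\cV=\sum_\sigma|\sigma|$ as in \cite{G2,CGY}. Unless we specify one, \emph{our results hold for both}. Set
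\[
\nu_i=\frac1n\frac{\partial\cV}{\partial f_i},\qquad \lambda=\frac{\cS}{\cV},\qquad Q=\frac{\cS}{\cV^{(n-2)/n}}.
\]
We say that $f$ has \emph{constant curvature} if it is a critical point of $Q$, that is, if $R_i\mu_i=\lambda\nu_i$ for all $i$. The normalized \emph{combinatorial Yamabe flow} is
\begin{equation}\label{flow}
2\frac{df_i}{dt}=\lambda\frac{\nu_i}{\mu_i}-R_i .
\end{equation}
It preserves $\sum\mu_i$, and it is the negative gradient flow of $Q$ for the metric $2(n-2)\cV^{-(n-2)/n}\sum\mu_i\,df_i^2$. A solution is \emph{nonsingular} if it exists for all $t\ge0$ and stays in a compact set of admissible $f$. For the first volume $\nu_i=\mu_i$. If moreover $n=3$, $\ell_{ij}=r_i+r_j$ and $m_i=r_i^3$, then $R_i$ is twice the curvature $K_i/r_i^2$ of \cite{GX}, and we recover the problem and the flow studied there.

\begin{question}\label{mainq}
Suppose $(\cT,\ell)$ approximates a Riemannian manifold $(M,g)$. Does the discrete conformal class contain a constant curvature metric? Does the flow (\ref{flow}) find one? Do these objects converge to their smooth counterparts?
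\end{question}

In dimension three, rigidity has been studied in \cite{CR,G2,Xu,HX}. The main convergence results for the flow assume a solution or a special triangulation.

\begin{theorem}\textbf{(Ge--Xu \cite{GX}, Ge--Jiang--Shen \cite{GJS})}
Consider tangential sphere packings on a triangulated 3-manifold. A metric with nonpositive constant $R_i$ is a local attractor of (\ref{flow}) at fixed $\cV=\sum\mu_i$. If all vertices lie in the same number of tetrahedra, the extended normalized flow of the Cooper--Rivin curvature $K_i$ converges to a packing with constant $K_i$.
\end{theorem}

On surfaces the link to smooth conformal geometry is well developed. It begins with the theorem of Rodin and Sullivan \cite{RS} and continues in \cite{GLW,WZ,LWZ,GS}. The following result is the closest to ours.

\begin{theorem}\textbf{(Wu--Zhu \cite{WZ})}
On a closed orientable surface of positive genus, take a uniformly nondegenerate and uniformly Delaunay geodesic triangulation of small size $h$. Then the discrete uniformization factor for vertex scaling exists and differs from the smooth one by $O(h)$.
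\end{theorem}

For $n\ge3$, Cheeger, M\"uller and Schrader \cite{CMS} proved that the Regge curvature of approximations to a \emph{fixed} metric converges as a measure. This does not control the solutions of curvature equations. We know of no earlier theorem in dimension $n\ge3$ that connects solutions of the combinatorial Yamabe problem, or its flow, to the smooth ones.

\subsection{Main results}

A Euclidean simplex $\tau$ with vertices $x_i$ has a \emph{center} $c_\tau$, the point of its affine span at which $|c_\tau-x_i|^2-r_i^2$ is independent of $i$. For a facet $\tau'$ of $\tau$, let $\nn_{\tau'\tau}$ be the inward unit normal of $\tau'$ in $\tau$. Define the signed distance $d_{\tau'\tau}$ by $c_\tau-c_{\tau'}=d_{\tau'\tau}\nn_{\tau'\tau}$.

From now on $g$ is a smooth metric of volume one on $M$, with scalar curvature $R_g$ and Yamabe constant $Y$. Functions on $V$ are extended piecewise linearly, and $\chi_i$ is the hat function of the vertex $i$. An integral without a domain is taken over $(M,g)$. We fix $\theta\in(0,1)$.

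\begin{definition}\label{packing}
We call $(\cT,\ell,r,m)$ a \emph{Delaunay packing of size $h$} on $(M,g)$ if the following hold.
\begin{itemize}
\item[(A1)] $V\subset M$ and $\ell_{ij}=d_g(i,j)\le h$. Each $\sigma$ has Euclidean volume at least $\theta h^n$. The Riemannian center of mass map $|\cT|\to M$ is a homeomorphism.
\item[(A2)] $r_i\le h$ and $|r_i^2-r_j^2|\le(1-\theta)\ell_{ij}^2$ on all edges, and $d_{F\sigma}+d_{F\sigma'}\ge0$ whenever $F=\sigma\cap\sigma'$.
\item[(A3)] $\sum m_i=1$, $\theta h^n\le m_i\le \theta^{-1}h^n$, and $\big|\sum m_i\phi_i-\int\phi\big|\le\theta^{-1}h\int(|\phi|+|\nabla\phi|)$ for all $\phi\in\R^V$.
\end{itemize}
\end{definition}

\begin{remark}
For small $\theta$ such packings exist for all small $h$. Boissonnat, Dyer and Ghosh \cite{BDG} (see also \cite{DVW}) construct triangulations satisfying (A1) whose circumspheres, in local charts, avoid all other vertices by a fixed multiple of $h$. For $r=0$ they thus have $d_{F\sigma}+d_{F\sigma'}\ge ch$. Take $m_i=\int\chi_i$, and either $r=0$ or $r_i=c'm_i^{1/n}$ with $c'$ small and fixed. In the second case $\mu_i$ is proportional to the $n$-th power of the radius, as in \cite{GX}.
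\end{remark}

All constants below may depend on $(M,g)$ and $\theta$, but not on the packing. Our first result solves the combinatorial Yamabe problem. It assumes nothing about the sign of $Y$, and the smooth minimizers may be degenerate or nonunique.

\begin{theorem}\label{thmA}
Suppose $(M^n,g)$, $n\ge3$, is not conformal to the round sphere. For every $\varepsilon>0$ there is $h_0>0$ such that every Delaunay packing of size $h\le h_0$ has an admissible $f$ of constant curvature with $\sum\mu_i=1$. It is a local minimizer of $Q$, and
\[
|Q(f)-Y|\le Ch,\qquad \max_{i\in V}|f_i-\varphi(i)|\le\varepsilon
\]
for some Yamabe minimizer $e^{2\varphi}g$ of volume one.
\end{theorem}

In particular, as $h\to0$ these piecewise flat metrics subconverge, in the bi-Lipschitz sense, to smooth metrics of constant scalar curvature.

For the long time behavior of the flow we use the following property of the smooth conformal class $[g]$.
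\begin{itemize}
\item[(H$_E$)] The set $\cC_E$ of volume one metrics in $[g]$ with constant scalar curvature at most $E$ is compact in $C^\infty$. The normalized Yamabe flow converges from every smooth volume one metric in $[g]$ with total scalar curvature at most $E$.
\end{itemize}
This holds for every $E$ if $Y\le0$ \cite{Ye}. Outside the round conformal class it holds for every $E$ if $3\le n\le5$ \cite{Br1,Dr}, and if $n\le24$ and $M$ is spin \cite{Br2,KMS}. The spin condition serves only for the positive mass theorem, which the preprint \cite{BW} proves in all dimensions.

\begin{theorem}\label{thmB}
Let $e^{2\varphi(t)}g$ be the normalized Yamabe flow starting at $g$. Let $f(t)$ solve (\ref{flow}) with $f(0)=0$ on a Delaunay packing of size $h$.
\begin{itemize}
\item[(1)] For every $(M^n,g)$, $n\geq3$, and every $T<\infty$, if $h$ is small then $f$ exists on $[0,T]$ and
\[
\max_{i\in V,\ t\le T}|f_i(t)-\varphi(i,t)|\le C_Th .
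\]
\item[(2)] Suppose (H$_E$) holds with $E=\int R_g$, and let $\varepsilon>0$. If $h$ is small, then $f(t)$ is nonsingular and converges to a constant curvature metric $f(\infty)$. Moreover $\max_i|f_i(\infty)-\varphi_*(i)|\le\varepsilon$ for some $e^{2\varphi_*}g\in\cC_E$.
\end{itemize}
\end{theorem}

So in the setting of (2) neither of the two types of singularity described in \cite{GX} occurs, and no surgery or extension is needed.

A metric of constant scalar curvature $\bar\lambda$ is \emph{nondegenerate} if $\bar\lambda/(n-1)$ is not a positive eigenvalue of its operator $-\Delta$. The discrete problem detects every such metric, stable or not.

\begin{theorem}\label{thmC}
Let $e^{2\varphi}g$ be a nondegenerate constant scalar curvature metric of volume one. There is $\varepsilon>0$ such that every Delaunay packing of small size $h$ has exactly one constant curvature $f$ with $\sum\mu_i=1$ and $\max|f_i-\varphi(i)|\le\varepsilon$. It satisfies $\max|f_i-\varphi(i)|\le Ch$.
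\end{theorem}

If $Y\le0$, the smooth solution is unique and nondegenerate. Hence, in every dimension, the flow (\ref{flow}) converges to a discrete solution within $O(h)$ of it. On the other hand, the exception in Theorem \ref{thmA} cannot be dropped.

\begin{proposition}\label{sphere}
Let $\cV=\sum\mu_i$. The round sphere has Delaunay packings of size $h\to0$ on which no sequence of constant curvature metrics converges uniformly to the conformal factor of a round metric.
\end{proposition}

The starting point of the proofs is an exact formula. Let $\nabla_\tau\phi$ be the gradient of $\phi$ along $\tau$, and put
\begin{equation}\label{defD}
|H^*|=\frac12\sum_{H\subset F\subset\sigma}d_{HF}\,d_{F\sigma},\qquad
D(\psi,\phi)=\binom{n-1}{2}^{-1}\sum_H|H|\,|H^*|\,\nabla_H\psi\cdot\nabla_H\phi .
\end{equation}
Thus $|H^*|$ is the signed area of the cell dual to $H$, and $D$ is a Dirichlet form on the codimension two skeleton.

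\begin{theorem}\label{thmD}
For any piecewise flat metric $\ell$ and any radii, at $f=0$,
\[
\mathrm{Hess}_f\,\cS=2(n-1)(n-2)\,D+2\sum_H\kappa_H\,\mathrm{Hess}_f|H| .
\]
\end{theorem}

For $n=3$ this is Glickenstein's formula \cite{G2}. We shall show that $D$ is coercive and approximates the smooth Dirichlet form. The edge weights of the linearized curvature need not be nonnegative, so no maximum principle is available. A pointwise estimate is still needed to keep the simplices nondegenerate, and we obtain it from energy estimates at all scales.

Section \ref{sec2} proves Theorem \ref{thmD}. Section \ref{sec3} compares the discrete and smooth Yamabe operators. Section \ref{sec4} studies the flow and proves Theorem \ref{thmB}. Section \ref{sec5} proves Theorems \ref{thmA} and \ref{thmC} and Proposition \ref{sphere}. Section \ref{sec6} lists what remains open.

\section{The variation of combinatorial scalar curvature}\label{sec2}

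Write $\delta_\phi$ for the derivative at $f=0$ in the direction $\phi$. Split $D=\sum_\sigma D_\sigma$, where
\[
(n-1)(n-2)D_\sigma(\psi,\phi)=\sum_{H\subset F\subset\sigma}|H|\,d_{HF}\,d_{F\sigma}\,\nabla_H\psi\cdot\nabla_H\phi .
\]

\begin{lemma}\label{radial}
On a simplex $\tau$ of dimension at least two, the variation $\delta_\phi$ is realized by the motion $\dot x_i=\phi_i(x_i-c_\tau)$. Under this motion $\dot\nn_{\tau'\tau}=d_{\tau'\tau}\nabla_{\tau'}\phi$ for every facet $\tau'$.
\end{lemma}
\begin{proof}
Put $c_\tau=0$. Then $2(x_i-x_j)\cdot x_i=\ell_{ij}^2+r_i^2-r_j^2$, which equals $\partial l_{ij}^2/\partial f_i$ by (\ref{length}). This proves the first claim.

The velocity field is $X=\sum_i\phi_i\chi_ix_i$, where $\chi_i$ now denotes the affine barycentric coordinate. Since $\nabla\chi_j\cdot x_i=\delta_{ij}-\chi_j(0)$, we have
\[
\dot\chi_j=-\nabla\chi_j\cdot X=-\phi_j\chi_j+\chi_j(0)\phi .
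\]
If $\tau'$ is opposite to $j$, then $\nn_{\tau'\tau}=\nabla\chi_j/|\nabla\chi_j|$ and $d_{\tau'\tau}=\chi_j(0)/|\nabla\chi_j|$. The derivative of $\nn_{\tau'\tau}$ is the part of $\nabla\dot\chi_j/|\nabla\chi_j|$ tangent to $\tau'$, which gives the second claim.
\end{proof}

\begin{lemma}\label{onesimplex}
For every $\sigma$, $\ -\sum_{H\subset\sigma}\delta_\psi\beta_{H\sigma}\,\delta_\phi|H|=(n-1)(n-2)D_\sigma(\psi,\phi)$.
\end{lemma}
\begin{proof}
Let $H=F\cap F'$. We have $\cos\beta_{H\sigma}=-\nn_{F\sigma}\cdot\nn_{F'\sigma}$, and the part of $\nn_{F'\sigma}$ tangent to $F$ is $\sin\beta_{H\sigma}\,\nn_{HF}$. Lemma \ref{radial} for $\sigma$ therefore gives
\[
\delta_\psi\beta_{H\sigma}=\sum_{F:\,H\subset F\subset\sigma}d_{F\sigma}\,\nabla_F\psi\cdot\nn_{HF}.
\]
In each $F$ we have Minkowski's relation $\sum_{H\subset F}|H|\nn_{HF}=0$. Differentiating it with Lemma \ref{radial} for $F$ gives
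\[
\sum_{H\subset F}\delta_\phi|H|\,\nn_{HF}=-\sum_{H\subset F}|H|\,d_{HF}\nabla_H\phi .
\]
Multiply the first identity by $\delta_\phi|H|$, sum over $H$, and insert the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Schl\"afli's formula $\sum_{H\subset\sigma}|H|\,d\beta_{H\sigma}=0$ gives $d\cS=2\sum\kappa_H\,d|H|$. Differentiate again and use Lemma \ref{onesimplex}.
\end{proof}

\section{The Yamabe operator on Delaunay packings}\label{sec3}

In the rest of the paper we work on a Delaunay packing with $h$ small, and identify $|\cT|$ with $M$ by (A1). The form $D$ always refers to $f=0$. We write $I\psi$ for the piecewise linear interpolant of $\psi$, and $\langle\psi,\phi\rangle=\sum m_i\psi_i\phi_i$. Inside a discrete expression such as $D$ or $\cS$, a continuous function stands for its interpolant.

Let $g_h$ be the piecewise flat metric. In Euclidean coordinates on each simplex,
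\begin{equation}\label{close}
|\partial^k(g-g_h)|\le Ch^{2-k},\qquad k=0,1,2 .
\end{equation}
Indeed, in normal coordinates dilated by $1/h$, the metric is Euclidean up to $O(h^2)$ in every $C^k$ on bounded sets. The same then holds for the squared distance function. By the implicit function theorem, the center of mass map of a simplex is affine up to $O(h^2)$ in every $C^k$. This proves (\ref{close}).

The argument also shows that, at distance $O(h)$ from the origin of normal coordinates, the map which straightens all simplices is Lipschitz close to the identity. So there $\cT$ \emph{straightens} to a linear triangulation with edge lengths $\ell_{ij}(1+O(h^2))$. In particular $\kappa_H=O(h^2)$ at $f=0$. Vertex degrees are bounded and $\ell_{ij}\geq ch$. We use the usual interpolation estimates freely, as well as
\[
h|\nabla_\sigma\phi|\le C\max_\sigma|\phi|,\qquad h^n\max_\sigma|\phi|^q\le C\int_\sigma|\phi|^q\qquad(\phi\in\R^V,\ q=1,2).
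\]

\subsection{Discrete Laplace operator}

\begin{lemma}\label{coercive}
There is $c>0$ such that $D(\phi,\phi)\ge c\|\nabla\phi\|_2^2$ for all $\phi\in\R^V$.
\end{lemma}
\begin{proof}
We claim that, uniformly as $h\to0$:
\begin{itemize}
\item[(i)] $|H^*|\ge-o(h^2)$ for all $H$;
\item[(ii)] for some fixed $L$, the ends of every edge are joined by a path of at most $L$ edges, each lying in a hinge with $|H^*|\ge h^2/L$.
\end{itemize}
By (ii) and the bound on degrees, the hinges with $|H^*|\ge h^2/L$ contribute at least $c\|\nabla\phi\|_2^2$ to $D(\phi,\phi)$. By (i), the others contribute at least $-o(1)\|\nabla\phi\|_2^2$. So the claims prove the lemma.

If one of them fails, dilate by $1/h$ around an offending hinge or edge and pass to a subsequence. The limit is a linear triangulation of $\R^n$, with radii satisfying (A2) for $h=1$. It is enough to show that in the limit all $|H^*|\ge0$, and that the edges of hinges with $|H^*|>0$ connect all vertices.

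Let $\Pi$ be the piecewise linear function with $\Pi(x_i)=\frac12(|x_i|^2-r_i^2)$. Its gradient on $\sigma$ is $c_\sigma$, and
\begin{equation}\label{dualedge}
c_\sigma-c_{\sigma'}=(d_{F\sigma}+d_{F\sigma'})\nn_{F\sigma}\qquad(F=\sigma\cap\sigma').
\end{equation}
Hence $\Pi$ is convex. Its subdifferential in the interior of a simplex $\tau$ is $\tau^*=\mathrm{conv}\{c_\sigma:\sigma\supset\tau\}$, which is orthogonal to $\tau$. For a hinge this is a possibly degenerate convex polygon, with side lengths $d_{F\sigma}+d_{F\sigma'}$ and support numbers $d_{HF}$. So $|H^*|$ is its area and is nonnegative.

The cells $i^*$ form the power diagram of the spheres, and they tile $\R^n$. The cell $i^*$ is cut out by the inequalities $|y-x_i|^2-r_i^2\le|y-x_j|^2-r_j^2$ for the neighbors $j$ of $i$. By (A2) it contains $x_i$ in its interior. Thus all cells are $n$-dimensional, and any two are joined by a chain of cells with common facets.

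Each such facet is $\{ij\}^*$ for an edge $\{ij\}$. As $n\ge3$, it contains a two-dimensional face of $i^*$. The normal cone of this face has dimension $n-2$ and contains $x_j-x_i$. Choose a generic direction in this cone, close to $x_j-x_i$. From $x_i$ it points into the interior of a hinge $H\supset\{ij\}$, and $H^*$ is the given face. So $|H^*|>0$, as required.
\end{proof}

\begin{lemma}\label{consistent}
For $\psi\in C^2(M)$ and $\phi\in\R^V$,
\[
\Big|D(\psi,\phi)-\int\nabla\psi\cdot\nabla\phi\Big|\le Ch\|\nabla\psi\|_{C^1}\int_\Omega|\nabla\phi|,
\]
where $\Omega$ is the $Ch$-neighborhood of the support of $\psi$.
\end{lemma}
\begin{proof}
Let $q_\tau$ be the value of $\phi$ at the barycenter of $\tau$ minus the value of its affine extension at $c_\tau$. Then $|q_\tau|\le Ch|\nabla_\tau\phi|$. Write $\nabla_\tau\psi$ for $\nabla_\tau I\psi$. On a $k$-simplex $\tau$, apply the divergence theorem to
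\[
(\nabla_\tau\psi\cdot\nabla_\tau\phi)(x-c_\tau)-(\phi(x)-\phi(c_\tau))\nabla_\tau\psi .
\]
The result is
\[
(k-1)|\tau|\nabla_\tau\psi\cdot\nabla_\tau\phi=\sum_{\text{facets }\tau'}|\tau'|\big(d_{\tau'\tau}\nabla_{\tau'}\psi\cdot\nabla_{\tau'}\phi+q_{\tau'}\nabla_\tau\psi\cdot\nn_{\tau'\tau}\big).
\]
Using this for $\tau=\sigma$ and then for $\tau=F$, we get
\[
(n-1)(n-2)\Big(\sum_\sigma|\sigma|\nabla_\sigma\psi\cdot\nabla_\sigma\phi-D(\psi,\phi)\Big)=(n-2)\sum_F|F|q_FJ_F+\sum_H|H|q_HJ_H,
\]
where
\[
J_F=\sum_{\sigma\supset F}\nabla_\sigma\psi\cdot\nn_{F\sigma},\qquad J_H=\sum_{F\supset H}(d_{F\sigma}+d_{F\sigma'})\nabla_F\psi\cdot\nn_{HF}.
\]
Both vanish for an affine $\psi$ on a linear triangulation. This is clear for $J_F$. For $J_H$, a quarter turn in the plane normal to $H$ takes the vectors $(d_{F\sigma}+d_{F\sigma'})\nn_{HF}$ to the vectors (\ref{dualedge}), whose sum around $H$ is zero.

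In general, straightening and Taylor's formula give $|J_F|\le Ch\|\nabla\psi\|_{C^1}$ and $|J_H|\le Ch^2\|\nabla\psi\|_{C^1}$. The lemma follows from these bounds, (\ref{close}) and the interpolation estimate for $\nabla\psi$.
\end{proof}

\subsection{Approximation of the scalar curvature}

The next lemma is a quantitative form of the scalar curvature case of \cite{CMS}. We deduce it from a formula of Gawlik and Neunteufel.

\begin{lemma}\label{curvature}
At $f=0$, for all $\phi\in\R^V$,
\[
\Big|2\sum_H\kappa_H\int_H\phi-\int R_g\phi\Big|\le C\int(h|\nabla\phi|+h^2|\phi|).
\]
\end{lemma}
\begin{proof}
Let $g_t$ be a path of metrics which are smooth on each simplex and whose restrictions to common facets agree. Let $\II$ be the second fundamental form of a facet. Let $[\,\cdot\,]$ denote the sum over its two sides, each taken with its outward normal $\nn$. Put
\[
\mathcal R(t)=\sum_\sigma\int_\sigma R_{g_t}\phi+2\sum_F\int_F[\tr\II]\phi+2\sum_H\int_H\kappa_H\phi .
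\]
With $\gamma=\dot g_t$ and $\bar\gamma=\gamma-(\tr\gamma)g_t$, Theorem 3.6 of \cite{GN} states that
\begin{align*}
\mathcal R'(t)={}&\sum_\sigma\int_\sigma\big(\bar\gamma\cdot\nabla^2\phi-(\mathrm{Ric}-\tfrac12R_{g_t}g_t)\cdot\gamma\,\phi\big)+\sum_H\int_H\kappa_H\tr(\gamma|_H)\phi\\
&-\sum_F\int_F\big(\bar\gamma(\nn,\nn)[\partial_\nn\phi]+[\II-(\tr\II)g_t]\cdot\gamma|_F\,\phi\big).
\end{align*}
It is proved there on polyhedral domains for $\phi$ vanishing on the boundary. We apply it to each $\chi_i$ on its straightened star and use linearity.

Take $g_t=g_h+t(g-g_h)$. By (\ref{close}), $\gamma$ and $\kappa_H$ are $O(h^2)$, $\II=O(h)$, the curvature in each simplex is bounded, and $|\nabla^2\phi|\le Ch|\nabla\phi|$. Hence $|\mathcal R'|\le C\int(h|\nabla\phi|+h^2|\phi|)$. The two quantities to be compared are $\mathcal R(0)$ and $\mathcal R(1)$.
\end{proof}

We now pass to the variable $u_i=e^{(n-2)f_i/2}$. Put $p=\frac{n+2}{n-2}$ and $c_n=\frac{4(n-1)}{n-2}$. Then $\cS$ and $\cV$ are homogeneous in $u$ of degrees $2$ and $p+1$. We identify a smooth $U>0$ with the metric $U^{p-1}g$. Its total scalar curvature and volume are
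\[
\cS_g(U)=\int(c_n|\nabla U|^2+R_gU^2),\qquad \cV_g(U)=\int|U|^{p+1}.
\]

\begin{proposition}\label{structure}
For $A\ge1$ there are $\delta,C>0$ with the following property. If $A^{-1}\le u\le A$ and $h|\nabla u|\le\delta$, then $u$ is admissible, and with $\omega=1+|\nabla u|$,
\begin{align}
\Big|\tfrac12d\cS(u)\phi-c_nD(u,\phi)-\int R_gu\phi\Big|&\le Ch\int(\omega^2|\nabla\phi|+\omega^3|\phi|),\label{dS}\\
\Big|\tfrac1{p+1}d\cV(u)\phi-\int u^p\phi\Big|&\le Ch\int(|\nabla\phi|+\omega|\phi|).\label{dV}
\end{align}
If also $|\nabla u|\le A$, then up to errors of at most $Ch\|\psi\|_{H^1}\|\phi\|_{H^1}$,
\begin{equation}\label{second}
\tfrac12d^2\cS(u)(\psi,\phi)= c_nD(\psi,\phi)+\int R_g\psi\phi,\qquad \tfrac1{p+1}d^2\cV(u)(\psi,\phi)= p\int u^{p-1}\psi\phi .
\end{equation}
\end{proposition}
\begin{proof}
After dilation by $1/h$, the lengths and radii of a simplex lie in a compact set of nondegenerate data. So for small $\delta$ the simplices remain uniformly nondegenerate. Also $\beta_{H\sigma}$, $h^{2-n}|H|$ and $h^{-n}|\sigma|$ have uniformly bounded derivatives in $u$ of each order. Marking values at $u=1$ by a superscript $0$, write
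\[
\cS(u)=2\sum_H\kappa_H^0|H|(u)+\sum_\sigma W_\sigma(u),\qquad W_\sigma(u)=2\sum_{H\subset\sigma}\big(\beta^0_{H\sigma}-\beta_{H\sigma}(u)\big)|H|(u).
\]

By Schl\"afli's formula, $W_\sigma$ and $dW_\sigma$ vanish at $u=1$. By Lemma \ref{onesimplex}, the Hessian in $u$ there is $2c_nD_\sigma$. By homogeneity, $\widehat W=W_\sigma(u)-c_nD_\sigma(u,u)$ vanishes to third order along the whole ray of constant $u$. So do its derivatives in the direction of that ray, while each other derivative lowers the order by at most one. Splitting $\phi$ on $\sigma$ into a constant and a part of size $O(h|\nabla\phi|)$, we get
\[
|d\widehat W(u)\phi|\le Ch^{n+1}\big(|\nabla u|^2|\nabla\phi|+|\nabla u|^3\max_\sigma|\phi|\big).
\]

For constant $u$ and $\phi$, homogeneity gives $d|H|(u)\phi=2u\phi|H|^0$. So in general
\[
d|H|(u)\phi=2\int_HI(u\phi)+O\big(h^{n-1}(|\nabla\phi|+|\nabla u|\max_H|\phi|)\big).
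\]
Multiply by $\kappa_H^0=O(h^2)$, sum, and apply Lemma \ref{curvature} to $I(u\phi)$. This proves (\ref{dS}). For $\cV=\sum|\sigma|$, the same comparison with constants proves (\ref{dV}). For $\cV=\sum m_iu_i^{p+1}$, apply (A3) to $I(u^p\phi)$.

Suppose $|\nabla u|\le A$, and split both $\psi$ and $\phi$ as above. Then each of
\[
d^2\widehat W(\psi,\phi),\qquad \kappa_H^0\Big(d^2|H|(\psi,\phi)-2\int_HI(\psi\phi)\Big),\qquad d^2|\sigma|(\psi,\phi)-p(p+1)\int_\sigma u^{p-1}\psi\phi
\]
is bounded by $Ch^{n+1}\max_\sigma(|\psi|+|\nabla\psi|)\max_\sigma(|\phi|+|\nabla\phi|)$. Summing, and using Lemma \ref{curvature} and (A3) again, gives (\ref{second}).
\end{proof}

Define the discrete and smooth Yamabe operators by
\[
G(u,\lambda)=\tfrac12d\cS(u)-\tfrac{\lambda}{p+1}d\cV(u),\qquad G_g(U,\bar\lambda)=\tfrac12d\cS_g(U)-\tfrac{\bar\lambda}{p+1}d\cV_g(U).
\]
By Euler's identity, $G(u,\lambda)=0$ exactly when $u$ has constant curvature and $\lambda=\cS/\cV$.

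\begin{corollary}\label{expand}
Let $U\ge A^{-1}$ and $\|U\|_{C^2}\le A$. Let $u=IU+e$, where $\epsilon=\|e\|_\infty$ and $h$ are small in terms of $A$. Then $u$ is admissible, with uniformly nondegenerate simplices, and
\begin{equation}\label{energy}
\cS(u)=\cS_g(U)+c_nD(e,e)+O(h+\epsilon+\epsilon\|\nabla e\|_2^2),\qquad \cV(u)=\cV_g(U)+O(h+\epsilon).
\end{equation}
For bounded $\bar\lambda$ and $s$ we have $G(u,\bar\lambda+s)=G_g(U,\bar\lambda)+\cL(e,s)+\mathcal E$ on $\R^V$, where
\begin{align}
\cL(e,s)\phi&=c_nD(e,\phi)+\int(R_g-p\bar\lambda U^{p-1})e\phi-s\int U^p\phi,\notag\\
|\mathcal E\phi|&\le C\int(h+\epsilon|\nabla e|)|\nabla\phi|+C\int\big(h+\epsilon(\epsilon+|s|+|\nabla e|^2)\big)|\phi| .\label{err}
\end{align}
\end{corollary}
\begin{proof}
Since $h|\nabla e|\le C\epsilon$, Proposition \ref{structure} applies, and $h\omega^k\le C(h+\epsilon|\nabla e|^{k-1})$ for $k=1,2,3$. With Lemma \ref{consistent} for $D(U,\phi)$, this gives (\ref{err}). For (\ref{energy}), take $\phi=u$ in (\ref{dS}) and (\ref{dV}), and note that
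\[
D(U,e)=-\int e\,\Delta U+O(h\|\nabla e\|_1)=O(\epsilon).
\]
\end{proof}

\section{The $n$-dimensional combinatorial Yamabe flow}\label{sec4}

In the new variables, the flow (\ref{flow}) and the smooth normalized Yamabe flow read
\begin{equation}\label{weak}
\tfrac4{n+2}\langle\partial_tu^p,\phi\rangle+G(u,\lambda)\phi=0,\qquad \tfrac4{n+2}\int\partial_tU^p\,\phi+G_g(U,\bar\lambda)\phi=0,
\end{equation}
with $\lambda=\cS/\cV$ and $\bar\lambda=\cS_g/\cV_g$. The smooth flow exists for all time \cite{Ye}.

\subsection{A substitute for the maximum principle}

We use Campanato's iteration, in the compactness form of Avellaneda and Lin \cite{AL}, down to the mesh scale. For related finite element estimates see \cite{Do,STW}.

\begin{proposition}\label{linear}
For $A\ge1$ there are $\eta,T_0,h_0\in(0,1)$ and $C$ with the following property. Let $h\le h_0$, $T\le T_0$ and $\Gamma>0$. Let $a:M\times[0,T]\to[A^{-1},A]$ be $A$-Lipschitz, and let $a_\sigma(t)$ be its value at a vertex of $\sigma$. Suppose $v\in C^1([0,T],\R^V)$ satisfies $|v|\le\min\{\eta,\Gamma\}$ and, for all $t$ and all $\phi\in\R^V$,
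\begin{equation}\label{ineq}
\Big|\langle\dot v,\phi\rangle+\sum_\sigma a_\sigma D_\sigma(v,\phi)\Big|\le\int(\eta|\nabla v|+\Gamma)|\nabla\phi|+\int(|\nabla v|^2+b)|\phi|,
\end{equation}
where $b(t)=\Gamma+A\|\nabla v(t)\|_2$. Then:
\begin{itemize}
\item[(1)] $\int_0^T\|\nabla v\|_2^2\,dt\le C\Gamma^2$;
\item[(2)] $|v(x,t)-v(y,t')|\le CT^{-1/4}\Gamma\,\big(d_g(x,y)+|t-t'|^{1/2}+h\big)^{1/2}$ for $t,t'\in[T/2,T]$;
\item[(3)] $\sup|v|\le C\big(\|v(0)\|_\infty+(\sqrt T+h)\Gamma\big)$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: global energy.} On $\sigma$ we have $\nabla I(\sqrt a\,v)=\sqrt{a_\sigma}\,\nabla v+O(\Gamma)$. So Lemma \ref{coercive} gives $\sum a_\sigma D_\sigma(v,v)\ge c\|\nabla v\|_2^2-C\Gamma^2$. For small $\eta$, taking $\phi=v$ in (\ref{ineq}) yields
\[
\frac d{dt}\langle v,v\rangle+c\|\nabla v\|_2^2\le C\Gamma^2 .
\]
This proves (1), and also $\int_0^Tb^2\,dt\le C\Gamma^2$.

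\emph{Step 2: local energy.} For $z_0=(x_0,t_0)$ put $P_\rho=B_\rho(x_0)\times[t_0-\rho^2,t_0]$. Within distance $2\eta$ of $z_0$ we may replace $a_\sigma$ by $a_0=a(z_0)$ in (\ref{ineq}), at the cost of replacing $\eta$ by $C\eta$. Let $\zeta\in\R^V$ be nonnegative and supported in $B_{2\eta}(x_0)$. Let $w=v-k$ for a constant $k$ with $|k|\le\eta$.

The form $D$ is symmetric, vanishes on constants, and couples only adjacent vertices. So it is a sum over edges, $D(\psi,\phi)=\sum\omega_{ij}(\psi_i-\psi_j)(\phi_i-\phi_j)$, with $|\omega_{ij}|\le Ch^{n-2}$. Whatever the signs of the $\omega_{ij}$,
\[
D(w,\zeta^2w)=D(\zeta w,\zeta w)-\sum\omega_{ij}w_iw_j(\zeta_i-\zeta_j)^2\ge c\int\zeta^2|\nabla w|^2-C\int|\nabla\zeta|^2w^2 .
\]
Here we used Lemma \ref{coercive} and $\bar\zeta|\nabla w|\le C(|\nabla I(\zeta w)|+|\nabla\zeta|\bar w)$, where a bar denotes the maximum modulus on the simplex. Likewise $|\nabla I(\zeta^2w)|\le C\bar\zeta(\bar\zeta|\nabla w|+|\nabla\zeta|\bar w)$ and $|I(\zeta^2w)|\le2\eta\bar\zeta^2$. Take $\phi=I(\zeta^2w)$ in (\ref{ineq}). For small $\eta$ and any $\rho>0$, Cauchy's inequality gives
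\begin{equation}\label{cacc}
\frac d{dt}\langle\zeta w,\zeta w\rangle+c\int\zeta^2|\nabla w|^2\le C\int(|\nabla\zeta|^2+\rho^{-2}\zeta^2)w^2+C(\Gamma^2+\rho^2b^2)\int\zeta^2 .
\end{equation}

Let $h/\eta\le\rho\le\min\{\eta,\sqrt{t_0}\}$. Let $v_\rho$ be the mean of $v$ on $P_\rho$, and let $X(\rho)$ be the root mean square of $v-v_\rho$ there. With cutoffs in space and time, (\ref{cacc}) implies
\begin{equation}\label{cacc2}
\sum_{i\in B_{\rho/2}}m_i(v_i(t_0)-v_\rho)^2+\iint_{P_{\rho/2}}|\nabla v|^2\le C\rho^n\big(X(\rho)+\Gamma\rho\big)^2 .
\end{equation}
So far the constants do not depend on $\eta$.

\emph{Step 3: decay.} Put $\widetilde X(\rho)=X(\rho)+\Gamma\rho/\eta$. We claim that there is $\vartheta\in(0,\frac14)$ such that, for small $\eta$ and all $\rho$ as above,
\begin{equation}\label{decay}
X(\vartheta\rho)\le\tfrac12\vartheta^{1/2}\widetilde X(\rho).
\end{equation}
Fix $\vartheta$, to be chosen below, and suppose (\ref{decay}) fails along a sequence with $\eta\to0$. Then $\widetilde X(\rho)\to0$, because $|v|\le\eta$. Rescale $P_\rho$ to $P_1$ in normal coordinates and set $w=(v-v_\rho)/\widetilde X(\rho)$. The rescaled mesh size $h/\rho$ tends to zero. By (\ref{cacc2}), $w$ and $\nabla w$ are bounded in $L^2(P_{1/2})$, independently of $\vartheta$. In the rescaled variables, (\ref{ineq}) becomes
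\[
|\langle\dot w,\phi\rangle+a_0D(w,\phi)|\le C\eta\int(|\nabla w|+1)|\nabla\phi|+\int\big(\widetilde X(\rho)|\nabla w|^2+b'\big)|\phi|,\qquad \|b'\|_{L^2(dt)}\le C\eta .
\]
For $\psi\in C_c^\infty(B_{1/2})$, Lemma \ref{consistent} and (A3) now give
\[
\frac d{dt}\langle w,\psi\rangle+a_0\int\nabla w\cdot\nabla\psi\to0\ \text{ in }L^1(dt),\qquad \langle w,\psi\rangle-\int w\psi\to0\ \text{ in }L^2(dt).
\]
So $\langle w,\psi\rangle$ is bounded in $W^{1,1}(dt)$, and $\int w\psi$ is precompact in $L^2(dt)$.

By Rellich's theorem, for each $\delta>0$ there are finitely many such $\psi_j$ with $\|y\|_2\le\delta\|y\|_{H^1}+\sum_j|\int y\psi_j|$ for all $y\in H^1(B_{1/2})$. Hence a subsequence of $w$ converges strongly in $L^2(P_{1/2})$. The limit solves $\partial_tw=a_\infty\Delta w$ for a constant $a_\infty\in[A^{-1},A]$. By interior estimates, its oscillation on $P_\vartheta$ is at most $C\vartheta$, with $C$ independent of $\vartheta$. Choosing $\vartheta$ with $C\vartheta<\frac12\vartheta^{1/2}$ gives a contradiction.

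We now fix $\eta$ and let constants depend on it. From (\ref{decay}) we get $\widetilde X(\vartheta\rho)\le\vartheta^{1/2}\widetilde X(\rho)$. Iterate this and sum the differences of the means. At the last scale $h/\eta$, use (\ref{cacc2}) and $m_i\ge\theta h^n$. The result is
\begin{equation}\label{holder}
X(\varrho)+|v(z_0)-v_\varrho|\le C(\varrho/\rho)^{1/2}\big(X(\rho)+\Gamma\rho\big),\qquad h/\eta\le\varrho\le\rho .
\end{equation}

To prove (2), take $T_0\le\eta^2$, $\rho=\sqrt{T/2}$, $t'\le t$ and $\varrho=d_g(x,y)+|t-t'|^{1/2}+h/\eta$. If $2\varrho\ge\rho$, then (2) follows from $|v|\le\Gamma$. Otherwise apply (\ref{holder}) to the two cylinders $P_\varrho(y,t')\subset P_{2\varrho}(x,t)$.

\emph{Step 4: the supremum.} Let $N=\sup|v|$ be attained at a vertex $x_0$ and a time $t_0$. Put $\rho=\max\{\sqrt{t_0},h/\eta\}$. For $L\ge3$ let $\zeta$ interpolate $(e^{-d_g(x_0,\cdot)/\rho}-e^{-L})_+$. We assume $(L+1)\rho\le\eta$, which will hold once $L$ is fixed and $T_0,h_0$ are small.

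The values of $\zeta+e^{-L}$ on a simplex are comparable, and $|\nabla\zeta|\le C\rho^{-1}(\zeta+e^{-L})$. So by (\ref{cacc}) with $k=0$, the function $y=\langle\zeta v,\zeta v\rangle$ satisfies
\[
y'\le C\rho^{-2}y+C\rho^{n-2}L^ne^{-2L}N^2+C\rho^n(\Gamma^2+\rho^2b^2),\qquad y(0)\le C\rho^n\|v(0)\|_\infty^2,
\]
with $C$ independent of $L$. We also have $N^2\le C\rho^{-n}\sup_{[0,t_0]}y+C\Gamma^2\rho^2$. This follows from (\ref{holder}) if $\rho=\sqrt{t_0}$, and from $m_i\ge\theta h^n$ otherwise. Since $t_0\le\rho^2$, Gronwall's inequality gives
\[
N^2\le C\big(\|v(0)\|_\infty^2+L^ne^{-2L}N^2+\Gamma^2\rho^2\big).
\]
Fixing $L$ large proves (3).
\end{proof}

\subsection{Approximation of the smooth Yamabe flow}

\begin{proposition}\label{stability}
Let $U$ be a smooth normalized Yamabe flow on $[0,T]$, and let $E\in\R$. There are $\varepsilon_1,C>0$ with the following property. If
\[
\epsilon_0:=h+\|u(0)-IU(0)\|_\infty\le\varepsilon_1,\qquad Q(u(0))\le E+1,
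\]
then the combinatorial flow exists on $[0,T]$, and there
\[
\|u-IU\|_\infty\le C\epsilon_0,\qquad \|\nabla u\|_2+|\lambda|\le C,\qquad |\sigma|\ge h^n/C .
\]
Moreover $|u(x,t)-u(y,t')|\le C(d_g(x,y)+|t-t'|^{1/2}+h)^{1/2}$ for $t,t'\in[T/2,T]$. The constants are uniform over compact families of $U$.
\end{proposition}
\begin{proof}
Put $e=u-IU$ and $s=\lambda-\bar\lambda$. Consider an interval $[0,T']$ on which $N=\sup|e|$ is below a small fixed threshold. By Corollary \ref{expand}, the solution continues as long as this bound holds. Since $Q$ is nonincreasing, (\ref{energy}) and Lemma \ref{coercive} give $\|\nabla e\|_2\le C$. They then give
\[
|s|\le C(h+N+\|\nabla e\|_2^2)\le C(h+N+\|\nabla e\|_2).
\]

Let $v_i=u_i^p-U(i)^p$, so that $|v_i|$ and $|e_i|$ are comparable. From $e_i=(U(i)^p+v_i)^{1/p}-U(i)$ we get, on each simplex,
\[
\nabla e=\tfrac1pU^{1-p}\nabla v+O\big((h+N)|\nabla v|+N\big).
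\]
Subtract the two equations (\ref{weak}). Use (A3) for the term $\partial_tU^p$ and Corollary \ref{expand} for the others. We find that $v$ satisfies (\ref{ineq}) with
\[
a=(n-1)U^{1-p},\qquad \Gamma=C(h+N),
\]
and with $A$ depending only on $U$ and $E$. Indeed, the terms $|\nabla v||\nabla\phi|$ and $|\nabla v|^2|\phi|$ have coefficients $O(h+N)$, which are less than $\eta$ if the threshold and $h$ are small.

Proposition \ref{linear}(3) gives $N\le C\epsilon_0+C(\sqrt{T'}+h)(h+N)$. So there is a fixed $T_1>0$ such that $N\le C\epsilon_0$ whenever $T'\le T_1$. For small $\varepsilon_1$ the threshold is therefore not reached on $[0,T_1]$. Repeating this $\lceil T/T_1\rceil$ times gives the first three estimates. The last follows from Proposition \ref{linear}(2) on overlapping intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Take $u(0)=1$. By (\ref{energy}), $Q(1)=\int R_g+O(h)$, so Proposition \ref{stability} applies with $\epsilon_0=h$.
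\end{proof}

\subsection{Convergence of the combinatorial Yamabe flow}

The smooth flow may converge to an unstable metric, and the discrete flow may later leave it. We show that it always comes back to $\cC_E$. The idea is the one behind the upper semicontinuity of attractors \cite{HLR}. Assume (H$_E$) and put
\[
\cK(\varepsilon)=\Big\{u:\ \min_{U\in\cC_E}\|u-IU\|_\infty\le\varepsilon,\ \ \sum\mu_i=1,\ \ Q(u)\le E+\sqrt h\Big\}.
\]
For small $\varepsilon$ and $h$ this is a compact set of admissible metrics.

\begin{lemma}\label{return}
There is $\varepsilon_0>0$ such that for each $\varepsilon\in(0,\varepsilon_0]$ there is $\Lambda$ with the following property. If $h\le1/\Lambda$ and $u(0)\in\cK(\varepsilon_0)$, then $u(t_*)\in\cK(\varepsilon)$ for some $t_*\in[1,\Lambda]$. Moreover $|f|\le\Lambda$ and $|\sigma|\ge h^n/\Lambda$ on $[0,t_*]$.
\end{lemma}
\begin{proof}
The elements of $\cC_E$ form a compact family of stationary flows. Choose $\varepsilon_0$ so that Proposition \ref{stability} applies to them with $T=4$. If the lemma fails for some $\varepsilon$, take a sequence of counterexamples with $\Lambda\to\infty$.

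By Proposition \ref{stability}, a subsequence of $u$ converges uniformly on $M\times[2,4]$ to a positive H\"older continuous function $\widehat U$. We may also assume that $\nabla u$ converges weakly in $L^2$, and that $\lambda$ converges weak-$*$ to a bounded function $\hat\lambda(t)$. On this interval $h|\nabla u|\le C\sqrt h$ and $\|\nabla u\|_2\le C$. So for a fixed smooth test function the errors in (\ref{dS}), (\ref{dV}) and Lemma \ref{consistent} tend to zero. Hence $\widehat U$ has volume one and is a weak solution of
\[
\tfrac4{n+2}\partial_t\widehat U^p=c_n\Delta\widehat U-R_g\widehat U+\hat\lambda(t)\widehat U^p .
\]
Multiplying $\widehat U$ by $\exp(-\frac{n-2}4\int^t\hat\lambda)$ and reparametrizing time removes the last term. By interior regularity for uniformly parabolic equations \cite{LSU}, $U_1=\widehat U(\cdot,3)$ is smooth.

Since $u(3)\to U_1$ uniformly, (\ref{energy}) and Lemma \ref{coercive} give $\cS_g(U_1)\le\liminf Q(u(3))\le E$. By (H$_E$), the smooth flow starting at $U_1$ is within $\varepsilon/2$ of $\cC_E$ at some time $T$. Apply Proposition \ref{stability} to this flow and the initial values $u(3)$. Far along the sequence, the conclusion of the lemma holds with $t_*=3+T$. This is a contradiction.
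\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
The smooth flow from $g$ converges to a point of $\cC_E$. By part (1), for small $h$ the discrete flow enters $\cK(\varepsilon_0)$. Apply Lemma \ref{return} repeatedly. The solution is nonsingular, and it lies in $\cK(\varepsilon)$ at a sequence of times tending to infinity.

The flow is the gradient flow of a real analytic function for a real analytic metric. By \L ojasiewicz's theorem \cite{Lo}, a precompact trajectory of such a flow converges to a critical point. The limit lies in $\cK(\varepsilon)$. Finally, near $\cC_E$ the uniform distances in $u$ and in $f$ are comparable.
\end{proof}

\section{Existence and uniqueness of constant curvature metrics}\label{sec5}

\subsection{Minimizing solutions}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \cite{Au,Sc}, $Y<Y(S^n)$. So the set $\cC_Y$ of minimizers is nonempty and compact; see \cite[Section 4]{LP}. A smooth flow starting at a minimizer is stationary, so (H$_Y$) holds in every dimension. Take $E=Y$ and $\varepsilon<\varepsilon_0$.

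By (\ref{energy}), the rescaled interpolant of a minimizer lies in $\cK(\varepsilon_0)$ and has $Q\le Y+Ch$. Let $u$ minimize $Q$ on $\cK(\varepsilon_0)$. By Lemma \ref{return}, the flow from $u$ reaches $\cK(\varepsilon)$ at a time $t_*\geq1$. Thus $Q$ cannot have decreased, and $u$ is stationary. So $u$ has constant curvature and lies in $\cK(\varepsilon)$. As $\varepsilon<\varepsilon_0$ and $Q$ is scale invariant, $u$ is a local minimizer.

It remains to show that $Q(u)\ge Y-Ch$. Proposition \ref{stability} bounds $\|u\|_{C^{1/2}}$ and $\lambda$. By Schauder's estimate, the solution of
\[
-c_n\Delta\psi+\psi=(1-R_g)u+\lambda u^p
\]
is bounded in $C^2$. Put $e=u-I\psi$, so that $h|\nabla e|\le C\sqrt h$. Test this equation and $G(u,\lambda)=0$ with $e$, and subtract. Proposition \ref{structure} and Lemma \ref{consistent} give
\[
c_nD(e,e)+\|e\|_2^2\le Ch\|e\|_{H^1}+C\sqrt h\,\|\nabla e\|_2^2 .
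\]
Hence $\|e\|_{H^1}\le Ch$. Taking $\phi=u$ in (\ref{dS}) and (\ref{dV}) now gives $\cS(u)=\cS_g(\psi)+O(h)$ and $\cV(u)=\cV_g(\psi)+O(h)$. The claim follows from $\cS_g(\psi)\ge Y\cV_g(\psi)^{(n-2)/n}$.
\end{proof}

\subsection{Nondegenerate solutions}

Let $U$ have volume one and constant scalar curvature $\bar\lambda$. The linearized smooth problem is
\begin{equation}\label{jacobi}
-c_n\Delta Z+(R_g-p\bar\lambda U^{p-1})Z=sU^p,\qquad\int U^pZ=0 .
\end{equation}
Testing with $U$ gives $s=0$. By conformal covariance, (\ref{jacobi}) then says that, in the metric $U^{p-1}g$, the function $Z/U$ has mean zero and $-\Delta(Z/U)=\frac{\bar\lambda}{n-1}Z/U$. So $U$ is nondegenerate exactly when $Z=0$ is the only solution.

For $(e,s)\in\R^V\times\R$ put $u=IU+e$, $N=\|e\|_\infty+|s|$, and
\[
\Phi_1(e,s)=\Big(G(u,\bar\lambda+s),\ \sum m_iu_i^{p+1}-1\Big),\qquad \Phi_0(e,s)=\Big(\cL(e,s),\ (p+1)\int U^pe\Big).
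\]
Let $\Phi_\alpha=\alpha\Phi_1+(1-\alpha)\Phi_0$ for $\alpha\in[0,1]$.

\begin{lemma}\label{blowup}
Let $U$ range over a compact family of such metrics.
\begin{itemize}
\item[(1)] A zero of $\Phi_1$ with $\epsilon=\|e\|_\infty$ small has $|s|\le C(h+\epsilon)$.
\item[(2)] A zero of $\Phi_\alpha$ with $N$ small has $\|e\|_{C^{1/2}}+\|\nabla e\|_2\le C(h+N)$.
\item[(3)] Take a sequence of zeros of the maps $\Phi_\alpha$ with $N\to0$, $h/N\to0$ and $U\to U_\infty$. Then a subsequence of $e/N$ converges uniformly to a nonzero solution $Z$ of (\ref{jacobi}) at $U_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Test $G=0$ with $\phi=1$. Since $\int R_gU=\bar\lambda\int U^p$, (\ref{dS}) and (\ref{dV}) give $|s|\le C(h+\epsilon+\epsilon\|\nabla e\|_2^2)$. On the other hand (\ref{energy}) gives $s\ge c\|\nabla e\|_2^2-C(h+\epsilon)$. Together they prove (1).

(2) By Corollary \ref{expand}, the time independent function $v=e$ satisfies (\ref{ineq}) with $a=c_n$ and $\Gamma=C(h+N)$. Apply parts (1) and (2) of Proposition \ref{linear} with $T=T_0$.

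(3) By (2), a subsequence of $(e,s)/N$ converges to a nonzero limit, with $e/N$ converging uniformly and weakly in $H^1$. For a fixed smooth $\phi$, (\ref{err}) gives $\mathcal E\phi=O(h+N^2)=o(N)$. By Lemma \ref{consistent} and (A3), the limit solves (\ref{jacobi}). Its second component is zero, so $Z\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{blowup}(3) and nondegeneracy, there are $N_0$ and $C$ such that, for small $h$, every zero of $\Phi_\alpha$ with $N\le N_0$ has $N\le Ch$. So no $\Phi_\alpha$ vanishes on $\{N=N_0\}$. In particular the linear map $\Phi_0$ is invertible, and $\Phi_1$ has Brouwer degree $\pm1$ on $\{N<N_0\}$. This gives a solution. By Lemma \ref{blowup}(1), every solution with $\|e\|_\infty$ small has $N\le N_0$, and hence $N\le Ch$.

Suppose there are two such solutions along a sequence $h\to0$. On the segment between them $|\nabla u|\le C$, so (\ref{second}) applies. Normalize their difference $(w,s')$ by $\|w\|_{H^1}+|s'|=1$. Then
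\[
|\cL(w,s')\phi|\le Ch\|\phi\|_{H^1},\qquad \Big|\int U^pw\Big|\le Ch .
\]
Every weak limit solves (\ref{jacobi}), so $s'\to0$ and $w\to0$ in $L^2$. Taking $\phi=w$ gives $D(w,w)\to0$. By Lemma \ref{coercive} this contradicts the normalization.
\end{proof}

\subsection{The round sphere}

The obstruction is a discrete form of the one found by Kazdan and Warner \cite{KW}.

\begin{proof}[Proof of Proposition \ref{sphere}]
Let $g$ be round, and let $\xi$ be a first nonconstant eigenfunction. Take triangulations satisfying (A1) and (A2) with $r=0$. Put $m_i=\int(1+h\xi)\chi_i$, so that (A3) holds for small $\theta$. Suppose that constant curvature metrics $u$ converge uniformly to a round $U_\infty$. After scaling, $\sum\mu_i=1$ and $U_\infty\in\cC_Y$.

The set $\cC_Y$ is an $(n+1)$-dimensional manifold, whose tangent space at $U$ is the solution space of (\ref{jacobi}). Choose $U\in\cC_Y$ near $U_\infty$ that is closest to $u$ in $L^2$. Then $U\to U_\infty$, and $e=u-IU$ is orthogonal to the tangent space up to $O(h^2)$. A limit as in Lemma \ref{blowup}(3) would be orthogonal to itself. So Lemma \ref{blowup} gives $N+\|\nabla e\|_2\le Ch$, and in particular $|\nabla u|\le C$.

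The vector field $\nabla\xi$ is conformal. It generates the tangent vector $Z$ given by $(p+1)U^pZ=\operatorname{div}(U^{p+1}\nabla\xi)$, and
\[
\int\xi U^pZ=-\frac1{p+1}\int|\nabla\xi|^2U^{p+1}\le-c<0 .
\]
Expand $G(u,\lambda)Z=0$ around $(IU,\bar\lambda)$ using (\ref{second}). The linear term $\cL(e,s)Z$ is $O(h^2)$, by Lemma \ref{consistent} and (\ref{jacobi}). Also $\langle U^p,Z\rangle=\int(1+h\xi)U^pZ+O(h^2)$. Hence the function $\gamma(t)=\cS(U+tZ)-\cS_g(U+tZ)$ satisfies
\begin{equation}\label{KW}
\tfrac12\gamma'(0)=h\bar\lambda\int\xi U^pZ+O(h^2)\le-ch .
\end{equation}

We claim that $|\gamma(t)|\le Ch^2$ for small $|t|$. Write $\tilde g=e^{2f}g$ for the metric of $U+tZ$. Integration along a $g$-geodesic gives $d_{\tilde g}(i,j)\le e^{(f_i+f_j)/2}\ell_{ij}(1+Ch^2)$, and exchanging $g$ and $\tilde g$ gives the reverse bound. So $l_{ij}(f)=d_{\tilde g}(i,j)(1+O(h^2))$, as observed for surfaces in \cite{GLW}. The center of mass map of $\tilde g$ is Lipschitz close to that of $g$, so it is also a homeomorphism. With this map, (\ref{close}) holds for $\tilde g$ and $l(f)$. The proof of Lemma \ref{curvature} with $\phi=1$ then proves the claim.

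By (\ref{second}) and Lemma \ref{consistent}, $|\gamma''|\le Ch$. Taylor's formula at $t=\sqrt h$ now gives $|\gamma'(0)|\le Ch^{3/2}$. This contradicts (\ref{KW}).
\end{proof}

\begin{remark}
Suitable packings of the round sphere do have convergent solutions: apply Theorem \ref{thmA} to $\R P^n$ and lift. So every conformal class on every closed manifold of dimension $n\geq3$ has a Yamabe minimizer which is a limit of sphere packing metrics of constant combinatorial scalar curvature.
\end{remark}

\section{Some questions}\label{sec6}

\begin{enumerate}
\item The inversive distances in (\ref{length}) record the smooth conformal class, whereas the tangential class of \cite{CR,GX} is determined by $\cT$ alone. Our results do not decide which triangulations carry a tangential packing of constant curvature. Nor do they describe the singularities of the flow on coarse triangulations.
\item Proposition \ref{sphere} uses perturbed masses. Does Theorem \ref{thmA} hold on the round sphere for $m_i=\int\chi_i$, or for $\cV=\sum|\sigma|$?
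\item The Delaunay condition enters only through Lemma \ref{coercive}. For which other triangulations is $D$ coercive?
\item Does Theorem \ref{thmB}(2) hold outside the round class when $n\ge25$, where $\cC_E$ need not be compact?
\end{enumerate}

\end{document}
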